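\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fe}{\mathfrak e}
\newcommand{\ff}{\mathfrak f}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\spin}{\mathfrak{spin}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Herm}{\mathrm{Herm}}

\begin{document}
\title{Clifford-Wolf homogeneous inner metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
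A metric space is Clifford-Wolf homogeneous if every point can be
carried to every other point by an isometry of constant displacement.
The simply connected Riemannian and Randers examples live on products
of Euclidean spaces, compact Lie groups and odd-dimensional spheres.
We show that there are many more examples among inner metrics. They
include all complex and quaternionic Stiefel manifolds and, when the
distance need not be reversible, $SU(2m+1)/SO(2m+1)$, $SU(2m)/Sp(m)$
and $E_6/F_4$. We determine all simply connected homogeneous spaces of
a compact simple Lie group $G$ that carry a $G$-Clifford-Wolf
homogeneous inner distance, with no assumption of smoothness or
reversibility.
\end{abstract}

\section{Introduction}

Let $(M,d)$ be a space with a distance function, not necessarily
reversible. A Clifford-Wolf translation (CW-translation) of $M$ is an
isometry $\rho$ whose displacement $d(x,\rho(x))$ does not depend on
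$x$. The space is CW-homogeneous when such isometries carry any point to
any other. It is $G$-CW-homogeneous when they can be taken from a given
group $G$ of isometries. We add the word ``restrictively'' when this is
required only for nearby points.

CW-translations owe their importance to Wolf, who used them to decide
which quotients of a Riemannian symmetric space are homogeneous
\cite{Wo}. Berestovskii and Nikonorov formulated the above notions for
inner metric spaces \cite{BN1}. They proved that the simply connected
CW-homogeneous Riemannian manifolds are the products of Euclidean
spaces, odd-dimensional round spheres and compact simple Lie groups
with bi-invariant metrics \cite{BN2}. Deng and Xu \cite{DX} classified
the CW-homogeneous Randers spaces and asked for a classification of
CW-homogeneous Finsler spaces in general. They later treated smooth
Finsler metrics on spheres \cite{XD1} and left invariant
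$(\alpha,\beta)$-metrics \cite{XD2}. These papers produce new metrics,
but no new manifolds, and we know of no other simply connected
CW-homogeneous manifold in the literature.

Here we study the problem for arbitrary invariant inner distances.
These include the distances of all invariant continuous Finsler and
sub-Finsler metrics. The answer is quite different from the Riemannian
one.

\begin{theorem}\label{main}
Let $G$ be a compact simply connected simple Lie group, $H$ a proper
closed connected subgroup, and $M=G/H$. The following are equivalent.
\begin{description}
\item{\rm (1)} $M$ carries a $G$-CW-homogeneous inner distance.
\item{\rm (2)} $M$ carries a restrictively $G$-CW-homogeneous inner
distance.
\item{\rm (3)} The pair $(\g,\h)$ is isomorphic to one of the following,
where $m\geq1$:
\begin{description}
\item{\rm (a)} $(\g,0)$;
\item{\rm (b)} $(\so(n),\so(2m+1))$, $(\su(n),\su(m+1))$,
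$(\fsp(n),\fsp(m))$;
\item{\rm (c)} $(\so(7),\g_2)$, $(\so(9),\spin(7))$, for which $M=S^7$,
$S^{15}$;
\item{\rm (d)} $(\su(n),\so(2m+1))$, $(\su(n),\fsp(m))$ with $m\geq2$
and $n\geq5$, $(\fe_6,\ff_4)$.
\end{description}
In the infinite families $\h$ is embedded by its defining representation
plus a trivial one.
\end{description}
\end{theorem}

For metric spaces in the usual sense, the part of the odd-dimensional
spheres is played by Stiefel manifolds.

\begin{theorem}\label{stiefel}
Give $SO(n)$, $U(n)$ and $Sp(n)$ the bi-invariant inner distance defined
by the operator norm. With the quotient distances, the Stiefel manifolds
$$SO(n)/SO(2m+1),\qquad U(n)/U(m),\qquad Sp(n)/Sp(m)\qquad(m\geq1)$$
are reversible CW-homogeneous inner metric spaces. Conversely, if a
distance as in Theorem \ref{main}(2) is reversible, then $M$ is
diffeomorphic to $G$ or to one of these manifolds.
\end{theorem}

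For symmetric spaces no hypothesis on the group of the translations is
needed, and the answer is topological.

\begin{corollary}\label{symm}
Let $M$ be a compact simply connected Riemannian symmetric space with
connected isometry group $G$. Then $M$ carries a $G$-invariant
CW-homogeneous inner distance if and only if $H^*(M;\mathbb Q)$ is an
exterior algebra on generators of odd degree.
\end{corollary}

Thus the Riemannian classification fails for metric spaces even up to
homotopy. For instance, the unit tangent bundle of $S^{2m+2}$ is a
rational homology sphere with $2$-torsion in its homology. So it is not
homotopy equivalent to a product of spheres and Lie groups. Our
distances come from continuous Finsler metrics, which in general are
neither smooth nor strictly convex.

Quotients of the operator norm are not new. Their short curves were
studied by Dur\'an, Mata-Lorenzo and Recht \cite{DMR}; see also
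\cite{An}, and \cite{La} for other invariant norms. The new point is
that any two points are joined by an isometry that has the same
displacement everywhere. Individual CW-involutions of Riemannian
Stiefel and flag manifolds were recently found in \cite{YZ}, also by
counting dimensions of eigenspaces.

Apart from Corollary \ref{symm}, we do not treat the classification
when the translations are taken from a non-simple group. It remains
open whether every compact simply connected manifold with a reversible
CW-homogeneous inner distance is a product of Lie groups and Stiefel
manifolds.

Section 2 contains the definitions and some estimates for
representations. In Section 3 we pass from CW-translations to Killing
vector fields of constant length and derive two algebraic conditions.
Theorem \ref{main} is proved in Section 4, and the other two results in
Section 5.

\section{Preliminaries}

\begin{definition}
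A distance on a compact manifold $M$ is a continuous function
$d:M\times M\to[0,\infty)$ that vanishes exactly on the diagonal and
satisfies the triangle inequality. It is reversible if $d(x,y)=d(y,x)$.
It is inner if any $x,y$ are joined by a path $c:[0,1]\to M$ with
$d(c(s),c(t))=(t-s)d(x,y)$ for $s\leq t$.
\end{definition}

Let $G$ be a compact connected Lie group and $D\geq0$ a continuous
subadditive class function on $G$ that vanishes exactly at the identity.
Assume that every $g$ can be written as $\exp X$ with $D(\exp sX)=sD(g)$
for $0\leq s\leq1$. Then
\begin{equation}\label{quot}
d(aH,bH)=\min_{h\in H}D(a^{-1}bh)
\end{equation}
is an invariant inner distance on $G/H$. The displacement of $g$ at $aH$
is $\min_hD(gaha^{-1})$. Hence $g$ is a CW-translation if
\begin{equation}\label{crit}
D(gh)\geq D(g)\quad\mbox{for all $h$ conjugate into $H$.}
\end{equation}

By a norm we mean a convex, positively homogeneous function that is
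positive away from $0$. Let $\g$ be simple. We fix an invariant inner
product and denote the simple roots and fundamental weights by
$\alpha_i$ and $\omega_i$, numbered as in \cite{Bo}. If $N$ is an
invariant norm on $\g$ and $X,X'$ are dominant, then
\begin{equation}\label{mono}
\langle\omega_i,X'\rangle<\langle\omega_i,X\rangle\ \mbox{ for all }i
\quad\Longrightarrow\quad N(X')<N(X).
\end{equation}
Indeed, $X'$ lies in the convex hull of the Weyl orbit of
$(1-\varepsilon)X$ for small $\varepsilon>0$.

Let $V$ be a Hermitian vector space. Dividing by $\sqrt{-1}$, we regard
$Y\in\fu(V)$ as a Hermitian operator or form, with $\nu_+(Y)$ positive
and $\nu_-(Y)$ negative eigenvalues. Its restriction to a subspace $E$
lies in the real vector space $\Herm(E)$ of Hermitian forms. For a
subalgebra $\h\subset\fu(V)$ put
$$\nu=\nu(\h,V)=\max_{Y\in\h}\nu_+(Y).$$
We call $(\h,V)$ \emph{standard} if $\h$ is $\su(V)$, or the stabilizer
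$\so(V)$ or $\fsp(V)$ of a real or quaternionic structure.

A simple algebra of rank $l$ and Coxeter number $\kappa$ has dimension
$l(\kappa+1)$. The list of the smallest representations of the simple
algebras gives the following fact.

\begin{lemma}\label{small}
If a simple algebra acts non-trivially on $V$ and $\dim V<2\kappa$, then
the non-trivial part of $V$ is a single standard module, or the
$7$-dimensional module of $\g_2$, or the $8$-dimensional module of
$\spin(7)$.
\end{lemma}

\begin{lemma}\label{irr}
Let $\h\subset\fu(V)$ be nonzero, semisimple, irreducible, not standard
and not isomorphic to $\su(2)$. Let $k$ be the number of rays spanned by
the nonzero weights of $V$. Then $\dim\h<k^2/4+k$. If $\h$ has a simple
ideal of rank at least $2$, then $k\geq6$.
\end{lemma}

\begin{proof}
Suppose first that $\h$ is simple of rank $l$. If the highest weight is
$je_1$, where $j\geq2$ and $e_1$ is the highest weight of a standard
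module, we count the Weyl orbits of $je_1$ and $(j-1)e_1+e_2$. Otherwise
we count the orbit of the highest weight. This gives the following lower
bounds for $k$, each of which suffices:
$$\begin{array}{c|c|c|c|c|c|c|c|c}
A_2&A_3&B_2&D_4&G_2&F_4&E_6&E_7&E_8\\ \hline
6&10&8&24&6&24&27&56&240
\end{array}$$
$$\begin{array}{c|c|c}
A_l,\ l\geq4&B_l,C_l,\ l\geq3&D_l,\ l\geq5\\ \hline
l(l+1)/2&\min(2^l,2l(l-1))&\min(2^{l-1},2l(l-1))
\end{array}$$
If $\h$ is not simple, then $V=V'\otimes V''$ and $k\geq k'k''$, with
$k',k''\geq2$. The two factors of $\h$ have dimensions at most $k'^2-1$
and $k''^2-1$. This holds by induction, or by inspection in the excluded
cases. Hence $\dim\h\leq k'^2+k''^2-2\leq(k'k'')^2/4+2<k^2/4+k$.
\end{proof}

We cut an arbitrary $\h\subset\fu(V)$ into irreducible \emph{pieces}
$(\h_j,V_j)$ as follows. Start with $\h^{(0)}=\h$. If the ideal
$\h^{(j-1)}$ is nonzero, choose a non-trivial irreducible
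$\h^{(j-1)}$-submodule $V_j$ inside a weight space of
$\ft_1+\dots+\ft_{j-1}$. Let $\h^{(j)}$ be its kernel, write
$\h^{(j-1)}=\h_j\oplus\h^{(j)}$, and let $\ft_j$ be a Cartan subalgebra
of $\h_j$. Then $\h=\bigoplus\h_j$, and $\h_j$ acts faithfully and
irreducibly on $V_j$. The weights of $\ft=\bigoplus\ft_j$ on $V_j$ vanish
on $\ft_i$ for $i>j$, and they all agree on $\ft_i$ for $i<j$.

Let $\delta_j=\dim\h_j$ and $\nu_j=\nu(\h_j,V_j)$, and let $k_j$ be the
number of rays spanned by the nonzero weights of $(\h_j,V_j)$. The
elements $\sum T^jY_j$, with $Y_j\in\ft_j$ and $T$ large, show that
\begin{equation}\label{super}
\textstyle\sum\nu_j\leq\nu.
\end{equation}
We have $\nu_j\geq k_j/2$. If $\h_j$ has a center, then $\nu_j=\dim V_j$
and distinct weights span distinct rays. So Lemma \ref{irr} gives two
estimates.
\begin{description}
\item{(P1)} $\delta_j\leq\nu_j(2\nu_j+1)$. If the piece is not standard,
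then $\delta_j<\nu_j(\nu_j+2)$. For $\su(V_j)$ we have
$\delta_j=\nu_j(\nu_j+2)$.
\item{(P2)} $\delta_j\leq k_j^2$. Moreover $\delta_j\leq k_j(k_j+1)/2$,
with two exceptions: $\su(V_j)$ or $\fu(V_j)$, where $k_j=\dim V_j$; and
$\fu(1)\oplus\fsp(V_j)$, where $\delta_j=k_j(k_j+1)/2+1$.
\end{description}

\section{Killing vector fields of constant length}

Let $N$ be an invariant norm on $\g$. Its quotient norm on $\g/\h$
defines a continuous Finsler metric on $G/H$. The Killing field of
$X\in\g$ has constant length $N(X)$ for this metric exactly when
\begin{equation}\label{cw}
N(X+Y)\geq N(X)\quad\mbox{for all }Y\in\Ad(G)\h.
\end{equation}
We call such an $X$ a \emph{CW-vector}. The next theorem adapts a
Riemannian construction from \cite{BN1}.

\begin{theorem}\label{inf}
Let a compact connected semisimple group $G$ act almost effectively on
$M=G/H$, and let $d$ be a restrictively $G$-CW-homogeneous inner
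distance. Then $\g$ has an invariant norm $N$ for which every coset
$v+\h$ contains a CW-vector. If $d$ is reversible, then $N(-X)=N(X)$.
\end{theorem}

\begin{proof}
The function $D(g)=\max_xd(x,gx)$ is a continuous subadditive class
function, which vanishes only on the finite kernel of the action. By
subadditivity,
$$N(X)=\lim_{t\downarrow0}\frac{D(\exp tX)}t
=\sup_{t>0}\frac{D(\exp tX)}t$$
exists, and lies in $(0,\infty]$ for $X\neq0$. It is invariant and
positively homogeneous, and it is even if $d$ is reversible. The Lie
product formula shows that it is subadditive. If $t_j\downarrow0$ and
$X_j\to X$, then $\exp tX$ is the limit of
$(\exp t_jX_j)^{\lfloor t/t_j\rfloor}$. Therefore
\begin{equation}\label{lsc}
N(X)\leq\liminf D(\exp t_jX_j)/t_j.
\end{equation}
Applied to unit vectors, this gives $D(\exp X)\geq c|X|$ for small $X$,
with $c>0$. So elements with $D(g)=O(t)$ act as $\exp tX$ with $X$
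bounded.

We show that $N$ is finite. The invariant convex cone
$\mathfrak a=\{N<\infty\}$ is an ideal, because $\g$ is semisimple. Let
$A$ be the corresponding subgroup, and suppose that it is not
transitive. Cut a shortest path between points of different $A$-orbits
into $j$ equal parts. For a fixed Riemannian metric on $A\backslash M$,
the ends of one part have images at distance at least $c'/j$, with
$c'>0$. For large $j$ these ends are joined by a CW-translation. It has
$D=O(1/j)$, so it acts as $\exp(X_j/j)$ with $X_j$ bounded. By
(\ref{lsc}) the limit points of $X_j$ lie in $\mathfrak a$. So this
translation moves the points of $A\backslash M$ by $o(1/j)$, a
contradiction. Thus $A$ is transitive. It follows that $d$ is bounded by
a multiple of a Riemannian distance, and $N$ is finite. In particular
$N$ is continuous. Since $D(\exp X)\leq N(X)$, the quotients in
(\ref{lsc}) converge to $N(X)$.

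Let $o=eH$ and $v\in\g$. For small $t>0$ choose a CW-translation $g_t$
with $g_to=\exp(tv)o$. Then $D(g_t)\leq tN(v)$, so we may take
$g_t=\exp tX_t$ with $X_t$ bounded. Along a sequence $t\downarrow0$,
$X_t$ tends to some $X\in v+\h$. If $Y\in\Ad(G)\h$, then $\exp tY$ fixes
a point $x$, and
$$D(g_t)=d(x,g_tx)=d(x,g_t\exp(tY)x)\leq D(g_t\exp tY).$$
Dividing by $t$ and passing to the limit, we get (\ref{cw}).
\end{proof}

\begin{theorem}\label{AB}
Let $\g$ be simple, $\h\neq\g$, and suppose that every coset $v+\h$
contains a CW-vector. Then there is a dominant CW-vector $X\neq0$, with
centralizer $\fl$ and stabilizer $W_X$ in the Weyl group, such that:
\begin{description}
\item{\rm (A)} for every dominant $Y\in\Ad(G)\h$ there are $w\in W_X$ and
$i$ with $\langle\omega_i,wY\rangle\leq0$;
\item{\rm (B)} after a conjugation of $\h$, the orthogonal projection
$\h\to[\fl,\fl]$ is onto.
\end{description}
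\end{theorem}

\begin{proof}
Every dominant CW-vector satisfies (A). Indeed, choose $w\in W_X$ such
that $X-\varepsilon wY$ is dominant for small $\varepsilon>0$. If (A)
failed, (\ref{mono}) would give $N(X-\varepsilon wY)<N(X)$.

For each nonzero open face $\sigma$ of the Weyl chamber that contains a
CW-vector, consider the map
$$G\times\sigma\times\h\to\g,\qquad(g,X,Y)\mapsto\Ad(g)X+Y.$$
The images of these finitely many maps cover $\g\setminus\h$. By Sard's
theorem one of them has a regular point. The normal space of
$\Ad(G)\sigma$ at a point of $\sigma$ is $[\fl,\fl]$. This gives (B), a
condition that depends only on $\sigma$.
\end{proof}

Condition (A) forces $\fl$ to be large compared with $\h$, and (B)
forces it to be small. We now determine when they are compatible.

\section{Proof of Theorem \ref{main}}

Clearly (1) implies (2). We first prove that (2) implies (3), using only
(A) and (B). Both depend only on the open face that contains $X$. We
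assume $\h\neq0$, and denote the rank of $\h$ by $l$.

\subsection{The classical groups}

Let $\g\subset\su(V)$, $V=\mathbb C^n$, be $\su(n)$, or $\fsp(n/2)$ with
$n\geq4$, or $\so(n)$ with $n\geq7$. Let $E_+$ and $E_-$ be the
eigenspaces of the largest and the smallest eigenvalue of $X$. Denote
their dimensions by $p$ and $q$, and put $\nu=\nu(\h,V)$.

\begin{lemma}\label{tri}
After applying an automorphism of $\g$ and moving $X$ in its face, one
of the following holds. For $\g=\su(n)$ neither change is needed.
\begin{description}
\item{\rm (I)} $\max(p,q)>\nu$.
\item{\rm (II)} $\g=\su(n)$, $2\leq p,q\leq\nu$, and no $Y\in\h$ has both
$\nu_+(Y)\geq p$ and $\nu_-(Y)\geq q$.
\item{\rm (III)} $X$ has an eigenspace of codimension $c\geq2$, which is
its kernel if $\g\neq\su(n)$, and every nonzero $Y\in\h$ has rank at
least $2c$.
\end{description}
\end{lemma}

\begin{proof}
We write $x_i$ for the coordinates of $X$, and $y_i$ for those of the
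dominant conjugate of $Y\in\h$.

\emph{Type $A$.} For a block $B=\{a+1,\dots,b\}$ of equal coordinates of
$X$, let $S_B$ be the set of $Y\in\h\setminus0$ for which (A) holds with
some $i\in B$. For such $Y$, the entries $y_1,\dots,y_a$ together with a
nonempty proper part of the block have a non-positive sum. The closed
sets $S_B$ cover $\h\setminus0$. In particular some block has length at
least $2$. So $\dim\h\geq3$ by (B), and $\h\setminus0$ is connected.

For the first block, $Y\in S_B$ implies $\nu_+(Y)<p$. For the last block
it implies $\nu_-(Y)<q$. For any other block it implies $y_{a+1}>0>y_b$
and
\begin{equation}\label{midA}
y_1+\dots+y_a+|y_{b+1}|+\dots+|y_n|\leq\tfrac12\textstyle\sum|y_i|.
\end{equation}
The position of the sign change makes such an $S_B$ disjoint from all
the others. If it is nonempty, it is therefore all of $\h\setminus0$.
Then (\ref{midA}) gives $a/\nu_+(Y)+(n-b)/\nu_-(Y)\leq1$. Put $c=a+n-b$
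and add the same inequality for $-Y$. We get
$c(1/\nu_+(Y)+1/\nu_-(Y))\leq2$, so $\nu_+(Y)+\nu_-(Y)\geq2c$. This is
(III). Otherwise the sets of the first and last blocks cover
$\h\setminus0$, which gives (I) or (II). Note that $q=1$ then forces
$p>\nu$, and $p=1$ forces $q>\nu$.

\emph{Types $B_r$, $C_r$, and $D_r$ with $x_r=0$.} Let $a$ be the number
of nonzero $x_i$. If (A) holds with $i\leq a$, then $y_p=0$. If it holds
with $i>a$, then
\begin{equation}\label{midB}
y_1+\dots+y_a\leq|y_{a+1}|+\dots+|y_r|.
\end{equation}
If (I) fails, then $y_p\neq0$ on a dense subset of $\h$, so (\ref{midB})
holds on all of $\h$. Every nonzero $Y$ then has at least $2a$ nonzero
coordinates. This is (III), with $c=2a$.

\emph{The rest of type $D_r$.} The face of $X$ contains a point with
$x_r=0$ unless exactly one of $\alpha_{r-1},\alpha_r$ vanishes on $X$.
For $r=4$ we can avoid this case by triality. So we may assume $r\geq5$
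and $x_{r-1}=x_r>0$. Suppose that (I) fails.

Let $p<r$ and $y_p>0$. The group $W_X$ permutes the coordinates within
blocks. Up to a positive factor, $\langle\omega_i,wY\rangle$ is a partial
sum of the coordinates of $wY$, or their total with the last sign
changed. It is positive for $i\leq p$, and for $i>p$ it contains the
term $y_1$. The only possible negative terms are $y_r$ and the term
whose sign was changed. Recall that $y_1\geq y_j\geq|y_r|$ for $j<r$,
and that $r\geq5$. So the sum is positive, unless the last block has
length $r-1$ and $Y$ is a multiple of $(1,\dots,1,-1)$ or
$(1,1,0,\dots,0)$. By (A), $l=1$ and $\su(r-1)\subset\fl$, contrary to
(B).

Let $p=r$, so that $\nu=r$. By (B), $\dim\h\geq r^2-1\geq24$, and hence
$l\geq4$. If $l\leq r/2$, Lemma \ref{small} shows that all simple ideals
have $\kappa\leq r$. Then $\dim\h\leq r(r+1)/2$, which is too small. So
$l>r/2$. The $r$ coordinates are nonzero linear forms on a Cartan
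subalgebra of $\h$, and one of them, say $\lambda$, is proportional to no
other. Their product changes sign across $\ker\lambda$. Consider the
polytope in $\ker\lambda$ on which all coordinates have modulus at most
$1$. Its dimension is at least $3$, so at a vertex $y_1=y_2=y_3=1$. Near
this vertex there is a $Y$ with $y_r>0$ and $y_1<y_2+y_3$. This $Y$
violates (A).
\end{proof}

The corank of a linear map will mean the codimension of its image.

\begin{lemma}\label{one}
In case {\rm (I)}, $\max(p,q)=\nu+1$. Moreover $\h$ is $\su(U)$,
$\fsp(U)$, or $\so(U)$ with $\dim U$ odd, for a subspace $U\subset V$,
and $\h$ acts trivially on $U^\perp$.
\end{lemma}

\begin{proof}
Let $E$ be the larger of $E_\pm$. By (B), the restriction
$\h\to\Herm(E)$ has corank at most $1$. So $\h\to\Herm(E')$ is onto for a
generic hyperplane $E'\subset E$, and some $Y$ is positive definite on
$E'$. Hence $\dim E=\nu+1$ and $\dim\h\geq\nu(\nu+2)$.

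By (\ref{super}), some piece has $\delta_j\geq\nu_j(\nu+2)$. By (P1) it
is standard. Put $U=V_j$. If $\h_j=\su(U)$, then $\nu_j=\nu$. This leaves
no room for another piece, or for a non-trivial action on $U^\perp$.

Otherwise $\h_j$ is $\so(U)$ or $\fsp(U)$, and $2\nu_j>\nu$. The
inequality for $\delta_j$ excludes $\so(4)$, so $\h_j$ is simple of rank
$\nu_j$. It acts trivially on $U^\perp$. For otherwise it would have
$\nu_j$ independent weights there, and some $Y$ would have $2\nu_j$
positive eigenvalues.

Put $e=\nu-\nu_j$. The map $\h_j\to\Herm(E)$ is $Y\mapsto\pi^*Y\pi$,
where $\pi:E\to U$ is the projection. To bound its corank from below we
may replace $\pi$ by a generic linear map. This map is injective, since
$\dim E\leq2\nu_j$. Let $\tau$ be the real or quaternionic structure of
$U$. The space $\pi E\cap\tau\pi E$ has dimension
$s\geq2(\nu+1)-\dim U$, and on it the forms coming from $\h_j$ change sign
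under $\tau$. The $\tau$-invariant Hermitian forms have dimension
$s(s+1)/2$ in the real case and $s(s-1)/2$ in the quaternionic case. So
the corank is at least
$$(e+1)(2e+1)\ \mbox{ for }\so(2\nu_j+1),\ \fsp(\nu_j),\qquad
(e+1)(2e+3)\ \mbox{ for }\so(2\nu_j).$$
By (\ref{super}) and (P1), the other pieces have total dimension at most
$e(2e+1)$. Since the corank for $\h$ is at most $1$, we get $e=0$, and
$\so(2\nu_j)$ does not occur.
\end{proof}

If $\g=\so(n)$ or $\fsp(n/2)$, the module $U$ must be orthogonal or
symplectic, respectively. So all the pairs in Lemma \ref{one} appear in
(b) or (d). Here $(\su(4),\fsp(2))\cong(\so(6),\so(5))$.

\begin{lemma}\label{two}
In case {\rm (II)}, $\h=\su(U)$ for a subspace $U\subset V$, acting
trivially on $U^\perp$.
\end{lemma}

\begin{proof}
We may assume $q\leq p$. Put $P=p+q\geq4$. By (B), the map
$\h\to\Herm(E_+)\oplus\Herm(E_-)$ has corank at most $2$. In particular
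\begin{equation}\label{P}
\dim\h\geq P^2/2-2.
\end{equation}

The nonzero weights of $V$ cut $\ft$ into chambers. On some chamber
$\nu_+\geq p$. On another $\nu_-\geq q$, and hence $\nu_+<p$. So there is
a wall $\ker\lambda$ with $\nu_+\geq p$ on one side and $\nu_+<p$ on the
other. On this wall $\nu_+<p$ and $\nu_-<q$. Thus \emph{at most $P-2$
weights, counted with multiplicity, lie off the line
$\mathbb R\lambda$}. The two rays of this line carry different numbers of
weights, so no element of the Weyl group of $\h$ sends $\lambda$ to
$-\lambda$.

Choose one weight for each of the $k_j$ rays of each piece, and regard
these as weights of $\ft$. Weights from different pieces are not
proportional. Suppose that two chosen weights lie on $\mathbb R\lambda$.
They belong to one piece and span opposite rays. So they vanish on the
other $\ft_i$, and $\h_j$ is semisimple. As $-\lambda$ is not conjugate
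to $\lambda$, this piece is neither standard nor a sum of copies of
$\su(2)$. By Lemma \ref{irr}, $k_j\geq6$ and
$\delta_j\leq k_j(k_j-1)/2$. In this situation we replace $k_j$ by
$k_j-1$, which preserves (P2). In every case we now have
\begin{equation}\label{count}
\textstyle\sum k_j\leq P-1.
\end{equation}

A piece $\fu(1)\oplus\fsp(V_j)$ has $k_j\leq P-2$. This is clear if there
is another piece, or if no weight of $V_j$ lies on $\mathbb R\lambda$.
Otherwise we use $\h\subset\su(n)$. There is a weight of $V$ whose sign
on the center is opposite to that of the weights of $V_j$. This weight,
or one of its conjugates, is a further weight off the line.

Suppose that no piece is $\su(V_j)$ or $\fu(V_j)$ with $\dim V_j>P/2$.
Then (P2) gives $\delta_j\leq k_jP/2$ for all $j$. By (\ref{P}) and
(\ref{count}) we get $P=4$, $\sum k_j=3$ and $\delta_j=2k_j$ for all $j$.
But a piece with $k_j=1$ has dimension $1$, and a piece of dimension $6$
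is $\su(2)\oplus\su(2)$, which has $k_j\geq4$. This is a contradiction.

Hence $\h$ has an ideal $\su(m)$, with $m>P/2\geq2$, that acts in the
standard way on a subspace $U$. A non-trivial $\su(m)$-module has at
least $m-1$ weights off any given line, since modulo that line its
weights span a space of dimension $m-2$ and have sum zero. As
$2(m-1)>P-2$, the ideal acts trivially on $U^\perp$. It is then the
kernel of $\h$ on $U^\perp$.

Now choose the pieces again, taking them inside $U^\perp$ as long as
possible. The last piece is $\su(U)$. Let $e$ be the sum of the other
$k_j$. Then $P-m\geq e+1$ by (\ref{count}), and the other pieces have
total dimension at most $e^2$.

It remains to estimate the corank for $\su(U)$. As before, we may replace
the projections $\pi_\pm:E_\pm\to U$ by generic maps. Then $\pi_-$ is
injective, because $q<m$. The space
$$Q=\{(u,w)\in E_+\oplus E_-:\pi_+u=\pi_-w\}$$
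has dimension at least $P-m$ and projects injectively to $E_+$. So the
map $\Herm(E_+)\oplus\Herm(E_-)\to\Herm(Q)$ that takes the difference of
the two pull-backs is onto. It kills the image of $\su(U)$. Therefore the
corank for $\h$ is at least $(e+1)^2-e^2$, and $e=0$.
\end{proof}

\begin{lemma}\label{three}
In case {\rm (III)}, $(\g,\h)$ is isomorphic to $(\so(5),\so(3))$,
$(\so(6),\so(3))$, $(\so(8),\so(7))$, or a pair in {\rm (c)}.
\end{lemma}

\begin{proof}
Suppose first that every simple ideal of $\h$ has $\kappa\leq n/2$. Then
$\dim\h\leq l(\lfloor n/2\rfloor+1)$. A Cartan subalgebra of $\h$
contains a nonzero element on which $l-1$ coordinates vanish, and this
bounds $l$.

For $\g=\su(n)$ we get $l\leq n-2c+1$. With (B),
$$(n-c-1)(n-c+1)\leq\dim\h\leq(n-2c+1)(n/2+1).$$
Since $c\geq2$ and $n\geq2c$, this forces $c=2$, $n=4$ and
$\h\cong\su(2)$.

For the other types write $c=2a$ and $r=a+j$, so that $j\geq a$. Then
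$l\leq j-a+1$ and $\dim\h\leq(j+1)^2-a^2$. By (B), $\dim\h\geq2j^2+j$ in
types $B,C$, and $\dim\h\geq2j^2-j$ in type $D$. There are two solutions.
One is $j=a=1$, with $\g=\fsp(2)$ and $\h\cong\su(2)$. The other is
$j=3$, $a=1$, with $\g=\so(8)$ and $\h\cong\su(4)$.

When $\h\cong\su(2)$, the irreducible module $\mathbb C^4$ violates
(\ref{midA}) or (\ref{midB}). So $V=\mathbb C^2\oplus\mathbb C^2$, which
gives the first two pairs. When $\h\cong\su(4)$, it has no element of
rank $2$, so $V$ is the sum of $\mathbb C^4$ and its dual. Triality takes
$\h$ to the standard $\so(6)$ and $X$ to a multiple of $(1,1,1,\pm1)$.
This contradicts Lemma \ref{one}.

Now suppose that some ideal has $\kappa>n/2$. A standard algebra contains
elements of rank $2$. So by Lemma \ref{small} the ideal is $\g_2$ or
$\spin(7)$, acting on a single summand of dimension $n_0=7$ or $8$, and
$n\leq11$. This module is orthogonal, so $\g$ is not symplectic. A long
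coroot has rank $4$, so $c=2$. The rest of $\h$ centralizes the ideal.
Let $\delta=14$ or $21$ be the dimension of the ideal. For $\su(n)$,
condition (B) gives $(n-2)^2-1\leq\delta+(n-n_0)^2$, which is false. For
$\so(n)$ it gives $\binom{n-2}2\leq\delta+\binom{n-n_0}2$. This leaves
$\g_2\subset\so(7)$, $\spin(7)\subset\so(8)$ and
$\spin(7)\subset\so(9)$.
\end{proof}

\subsection{The exceptional groups}

Consider the components of the Dynkin diagram of $\fl$. Suppose that they
are all of type $A_1$ or $A_2$. For $w\in W_X$, the weight $w\omega_i$ is
then $\omega_i$, $\omega_i-\alpha_i$, or $\omega_i-\alpha_i-\alpha_j$,
where $\{i,j\}$ is a component. By the tables in \cite{Bo}, the
subtracted roots have coefficients greater than $1$ in $\omega_i$. So
$w\omega_i$ is positive on all nonzero dominant vectors, contrary to (A).

Thus $\dim\h\geq10$ by (B), and $\dim\h\geq15$ for $\fe_6$. It follows
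that $\h$ contains a two-dimensional abelian subspace whose elements are
$G$-conjugate to their negatives. For $\g\neq\fe_6$ this only needs
$l\geq2$. For $\fe_6$ we use two orthogonal roots of $\h$, which exist
because $[\h,\h]$ is not $0$, $\su(2)$ or $\su(3)$. So we can fix a
dominant $Y=\sum c_j\omega_j$ in $\Ad(G)\h$ that is conjugate to $-Y$ and
is not a multiple of any $\omega_j$, nor of $\omega_1+\omega_6$ in type
$E_6$.

For $G_2$, $F_4$ and $E_8$, the angle between two fundamental weights is
at most $\pi/4$. Hence $\angle(\omega_i,X)\leq\pi/4$ and
$\angle(wY,X)=\angle(Y,X)<\pi/4$ for $w\in W_X$. This contradicts (A).

For $E_6$ and $E_7$, let the roots have square length $2$. Let $I$ be a
connected subdiagram, with longest element $w_I$, fundamental weights
$\omega_i^I$ and opposition $i\mapsto i^*$. For $i\in I$,
$$w_I\omega_i=\omega_i-\omega_i^I-\omega_{i^*}^I
=\sum_jm_{ij}\alpha_j,\qquad
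\min_{w\in W_I}\langle\omega_i,wY\rangle=\sum_jm_{ij}c_j.$$
Leave aside $D_5\subset E_6$ and $E_6,D_6\subset E_7$. Up to a symmetry
of the diagram, every other proper connected subdiagram is contained in
one of those listed below. The last column lists all the non-positive
$m_{ij}$, which are read off from the inverse Cartan matrices.
$$\begin{array}{c|l|l}
E_6&\{1,3,4,5,6\}&m_{16}=m_{61}=-\frac13\\
&\{1,2,3,4\}&m_{12}=m_{21}=0\\
&\{2,3,4,5\}&m_{22}=0\\ \hline
E_7&\{1,3,4,5,6,7\}&m_{17}=m_{71}=0\\
&\{1,2,3,4,5\}&m_{11}=0\\
&\{2,3,4,5,6\},\ \{2,4,5,6,7\}&\mbox{none}
\end{array}$$
In the first line $m_{11}=m_{66}=\frac13$ and $c_1=c_6$. So all the sums
$\sum_jm_{ij}c_j$ are positive. By (A), $[\fl,\fl]$ must be
$\so(10)\subset\fe_6$, or $\fe_6\subset\fe_7$, or $\so(12)\subset\fe_7$.

By the classification of maximal subalgebras \cite{Dy}, a proper
subalgebra of $\fe_6$ of dimension at least $45$ is $\ff_4$ or contains a
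conjugate of this $\so(10)$. A proper subalgebra of $\fe_7$ of dimension
at least $66$ contains a conjugate of this $\fe_6$ or $\so(12)$. It
contains a conjugate of $\fe_6$ if its dimension is at least $78$.

Let $\beta$ be the highest root. If $[\fl,\fl]=\so(12)$, then $X$ is a
multiple of $\beta$ and lies in $\Ad(G)\h$. So $Y=X$ violates (A). In the
other two cases, suppose that $\h$ contains a conjugate of $[\fl,\fl]$.
Scale $X$ to be a minuscule weight. Then $\langle X,\beta\rangle=1$ and
$t=|X|^2-1>0$. The dominant vector $Y=X+t\beta$ is orthogonal to
$X-\beta$, which is conjugate to $X$. Hence $Y\in\Ad(G)\h$. But $w\beta$
is a positive root for all $w\in W_X$, so $Y$ violates (A). Only
$(\fe_6,\ff_4)$ remains. Therefore (2) implies (3).

\subsection{Construction of the distances}

Next we prove that (3) implies (1). In case (a) we take a bi-invariant
Riemannian metric.

In case (c) we take the round metric; compare \cite{BN3}. Clifford
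multiplication of $\mathbb R^7$ on $\mathbb R^8$, or of $\mathbb R^9$ on
$\mathbb R^{16}$, satisfies
$\langle P_ux,P_vx\rangle=\langle u,v\rangle|x|^2$. For unit spinors
$x,y$, a dimension count gives unit vectors $u,v$ with $P_vx=P_uy$. The
element $P_u^{-1}P_v$ of the spin group takes $x$ to $y$ and turns all
spinors through the same angle.

The real and quaternionic Stiefel manifolds are covered by the following
lemma.

\begin{lemma}\label{st}
Let $(G,H)$ be $(SO(n),SO(k))$ with $k\geq3$ odd, or $(U(n),U(k))$, or
$(Sp(n),Sp(k))$. Put $D(g)=\max_{|u|=1}\angle(u,gu)$. Then the distance
(\ref{quot}) is reversible and $G$-CW-homogeneous.
\end{lemma}

\begin{proof}
Let $\mathbb K=\mathbb R,\mathbb C,\mathbb H$, and let
$\pi:\mathbb K^n\to\mathbb K^k$ be the projection onto the subspace on
which $H$ acts. The number $D(g)$ is the least operator norm of a
logarithm of $g$. So $D$ has the properties required in Section 2, and
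$D(g^{-1})=D(g)$.

Let $t>0$ be the minimum of $D$ on a coset other than $H$. Among the
minimizers choose $g$ for which
$$E=\ker(g+g^{-1}-2\cos t)$$
has the largest dimension over $\mathbb K$. The vectors of $E$ are turned
through the angle $t$, and those of $E^\perp$ through smaller angles. On
$E$ we can write $g=\exp tJ$, with $J$ skew-Hermitian and $J^2=-1$. In the
real case $\dim E$ is even.

We claim that $\dim E>k$. Suppose not. If $\pi$ is injective on $E$, some
$Y\in\h$ has compression $-J$ to $E$. The eigenvalues of $g\exp sY$ near
$e^{\pm it}$ are then $e^{\pm i(t-s)}+o(s)$. So $D(g\exp sY)<t$ for small
$s>0$, which is impossible.

Hence $\dim\pi E\leq k-1$. In the real case $\dim\pi E\leq k-2$, because
$k$ is odd. Choose $U\subset\mathbb K^k\cap E^\perp$ of dimension $2$ in
the real case and $1$ otherwise. The subgroup $H_0=SO(2)$, $U(1)$ or
$Sp(1)$ of $H$ that acts on $U$ is connected and transitive on the
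spheres of $U$. For $h\in H_0$, the element $gh$ equals $g$ on $E$ and
preserves $E^\perp$.

Since $1+g^{-1}$ is invertible on $E^\perp$, there is a nonzero
$w\in E^\perp$ with $w+g^{-1}w\in U$. The vectors $w$ and $-g^{-1}w$ have
the same length and the same component orthogonal to $U$. So $ghw=-w$ for
some $h\in H_0$. As $H_0$ is connected, for some $h\in H_0$ the largest
angle of $gh$ on $E^\perp$ is exactly $t$. This contradicts the choice of
$g$ and proves the claim.

An element $h$ conjugate into $H$ fixes a subspace of dimension $n-k$,
and hence a unit vector $u\in E$. So $D(gh)\geq\angle(u,gu)=t$, which is
(\ref{crit}).
\end{proof}

For the quotients of $SU(n)$ we use a non-reversible distance. The
eigenvalues of $g\in SU(n)$ can be written uniquely as $e^{i\theta_j}$,
with
$$\theta_1\geq\dots\geq\theta_n\geq\theta_1-2\pi,\qquad
\textstyle\sum\theta_j=0.$$

\begin{lemma}\label{sun}
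Let $H\subset SU(n)$ be $SU(m+1)$, $SO(2m+1)$ or $Sp(m)$, and put
$D=\theta_1$. Then the distance (\ref{quot}) is $SU(n)$-CW-homogeneous.
\end{lemma}

\begin{proof}
The $\theta_j$ extend to continuous class functions on the universal
cover of $U(n)$, if we require $\sum\theta_j$ to be the lifted argument
of the determinant. If $A$ is Hermitian and $A\geq0$, first order
perturbation theory shows that each $\theta_j(ge^{isA})$ is non-decreasing
in $s$. Write $g'=e^{iA}$, where $A$ has the eigenvalues $\theta_j(g')$.
Since $\theta_1(g')-A\geq0$, we get
$\theta_1(gg')\leq\theta_1(g)+\theta_1(g')$. Also
$\theta_1(e^{isA})=s\theta_1(g')$ for $0\leq s\leq1$. So $D$ has the
properties required in Section 2.

Let $\Pi$ be an orthogonal projection of rank one. Multiplication by
$e^{-2\pi i\Pi}$ does not change the matrix, and it lowers
$\sum\theta_j$ by $2\pi$. So it replaces $\theta_j$ by $\theta_{j+1}$ for
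$j<n$. By monotonicity,
$$\theta_j(ge^{is\Pi})\geq\theta_{j+1}(g)\ \ (s\geq-2\pi),\qquad
\theta_j(ge^{is\Pi})\geq\theta_j(g)\ \ (s\geq0).$$
An element $h$ conjugate into $H$ is $e^{iA}$, where $A$ is traceless,
$A\geq-2\pi$, and $A$ has at most $m$ negative eigenvalues. Therefore
$\theta_1(gh)\geq\theta_{m+1}(g)$. By (\ref{crit}), \emph{every $g$ with
$\theta_1(g)=\theta_{m+1}(g)$ is a CW-translation}.

It remains to find such an element in every coset $aH$. The other
elements of $SU(n)$ are covered by the open sets
$U_j=\{\theta_j>\theta_{j+1}\}$, $1\leq j\leq m$. Each $U_j$ is
contractible. Indeed, move $(\theta_1,\dots,\theta_n)$ linearly to the
vertex of the alcove opposite to the wall $\theta_j=\theta_{j+1}$.
Centralizers do not decrease along this motion, and the vertex represents
a central element. (Covers of $SU(n)$ by such categorical sets go back to
Singhof \cite{Si}.) Consequently a product of $m$ cohomology classes of
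$SU(n)$ of positive degree vanishes on $U_1\cup\dots\cup U_m$.

On the other hand, $H^*(H;\mathbb Q)$ is an exterior algebra on $m$
generators, and all of them are restrictions of classes of $SU(n)$
\cite{GHV}. Their product is nonzero on $H$, and hence on $aH$. So $aH$
is not contained in $U_1\cup\dots\cup U_m$.
\end{proof}

Finally, we consider $E_6/F_4$. Let $J_0$ be the space of traceless
Hermitian $3\times3$ octonion matrices. The Cartan decomposition
$\fe_6=\ff_4+iJ_0$ contains that of $(\su(3),\so(3))$, which is given by
the real matrices in $J_0$. The two pairs share the Cartan subspace of
diagonal matrices $iv$ and the restricted roots $v_j-v_k$. Both symmetric
spaces are simply connected. So in both of them the isotropy orbits are
parametrized by the points $\exp(iv)o$ with
$v_1\geq v_2\geq v_3\geq v_1-\pi$ \cite[Ch.~VII, \S8]{He}.

Give $E_6/F_4$ the invariant continuous Finsler metric whose value on
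$iS\in iJ_0$ is the largest eigenvalue of $S$. Along a smooth curve of
regular points, the derivative of $v_1$ is a diagonal entry of the
velocity, translated to $o$. So it is at most the length of the velocity.
The singular points have codimension at least $2$ and can be avoided.
Hence $d(o,\exp(iv)o)=v_1$.

The distance of Lemma \ref{sun} on $SU(3)/SO(3)$ is given by the same
formula. Indeed, for $g=\exp(iv)h$ with $h\in SO(3)$ we have
$2\theta_1(g)\geq\theta_1(gg^T)=2v_1$, with equality for $h=1$.

By the proof of Lemma \ref{sun}, every point of $E_6/F_4$ is therefore
$F_4$-equivalent to a point $\exp(X)o$, where $X$ lies in the
$SU(3)$-orbit of $X_0=it\,\mathrm{diag}(1,1,-2)$ and $0\leq t\leq2\pi/3$.
Moreover $d(o,\exp(X)o)=t$ for all $X$ in this orbit. So $\exp X$ has
displacement $t$ everywhere, provided that
$$\Ad(E_6)X_0=\Ad(F_4)\Ad(SU(3))X_0.$$
This is known \cite{AB}, and the proof is short. For $t>0$ the orbit
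$\Ad(F_4)X_0$ is the Cayley plane. Its normal space in $\Ad(E_6)X_0$ is
$[X_0,iJ_0]\cong\mathbb R^{16}$, and the stabilizer $Spin(9)$ is
transitive on the unit sphere of this space. Use a normal homogeneous
metric on $\Ad(E_6)X_0$. Every point is then $F_4$-equivalent to a point
on one fixed normal geodesic $\Ad(\exp sA)X_0$, and we may take
$A\in\su(3)\cap iJ_0$. Theorem \ref{main} is proved.

\section{Proofs of Theorem \ref{stiefel} and Corollary \ref{symm}}

\begin{proof}[Proof of Theorem \ref{stiefel}]
The first assertion is Lemma \ref{st}. For the second we show that in
case (d) the norm $N$ of Theorem \ref{inf} cannot be even. Suppose that
it is.

Let $\g=\su(n)$. The existence of a CW-vector in every coset passes to
any subalgebra that contains $\h$, with the restricted norm. So we may
assume $n=2m+1$, or $n=2m\geq6$. Take $X$ as in Theorem \ref{AB}. Case
(II) is impossible because $\nu_+=\nu_-$ on $\h$. Case (III) is
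impossible because $\h$ has elements of rank $2$. By Lemma \ref{one},
after replacing $X$ by a conjugate of $-X$ if necessary, the largest
eigenvalue $x_1$ has multiplicity exactly $m+1$.

Put $j=n-m-1$, so that $1\leq n-2j\leq j$. The element
$$Y=(\underbrace{0,\dots,0}_{n-2j},\underbrace{1,\dots,1}_{j},
\underbrace{-1,\dots,-1}_{j})$$
lies in $\Ad(G)\h$, and $X-\varepsilon Y$ is dominant for small
$\varepsilon>0$. The $i$-th partial sum of $Y$ is zero for $i\leq n-2j$
and positive for $n-2j<i<n$. Let $X^*=(-x_n,\dots,-x_1)$, so that
$N(X^*)=N(X)$. For $i\leq j$, the $i$-th partial sum of $X^*$ is at least
$i(n-j)x_1/j>ix_1$. Hence, for $0<\eta\ll\varepsilon$, (\ref{mono}) gives
$$N(X-\varepsilon Y)<N((1-\eta)X+\eta X^*)\leq N(X).$$
This contradicts (\ref{cw}).

For $(\fe_6,\ff_4)$ we have $[\fl,\fl]=\so(10)$. So $X$ is conjugate to a
multiple of $i\,\mathrm{diag}(1,1,-2)\in\su(3)$. That element is then a
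CW-vector for $(\su(3),\so(3))$, and the computation with $n=3$ applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{symm}]
The irreducible compact simply connected symmetric spaces with exterior
rational cohomology are the simple groups, the odd-dimensional spheres,
$SU(2m+1)/SO(2m+1)$, $SU(2m)/Sp(m)$ and $E_6/F_4$; see \cite{GHV}. Apart
from the groups, these are exactly the symmetric pairs in Theorem
\ref{main}. A product has exterior cohomology if and only if each factor
does. If the $d_i$ are CW-homogeneous inner distances on the factors,
then so is $(\sum d_i^2)^{1/2}$ on the product. This proves sufficiency.

Conversely, let $d$ be a $G$-invariant CW-homogeneous inner distance. Its
isometry group is compact and acts transitively on a manifold. So it is a
Lie group \cite{MZ}, and it preserves a Riemannian metric. This metric is
$G$-invariant, and hence symmetric with connected isometry group $G$.
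Therefore all CW-translations of small displacement lie in $G$, and
Theorem \ref{inf} applies.

Let $G_i/H_i$ be an irreducible factor with $G_i$ simple, and let
$v\in\g_i$. A CW-vector in $v+\h$ has the form $X=X_i+Y'$, where
$X_i\in v+\h_i$ and $Y'\in\h$ belongs to the other factors. Averaging
over those factors gives $N(X_i)\leq N(X)$. For $Y\in\Ad(G_i)\h_i$ we get
$$N(X_i+Y)=N(X+(Y-Y'))\geq N(X)\geq N(X_i).$$
So Theorem \ref{AB} applies to $(\g_i,\h_i)$, and by Section 4 this pair
is in the list of Theorem \ref{main}.
\end{proof}

\end{document}
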